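\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}

\title{Edge Recoloring with Four Colors is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we are given two proper $k$-edge-colorings of a graph, and want to turn one into the other by changing the color of one edge at a time, keeping the coloring proper. We prove that deciding whether this is possible is PSPACE-complete for $k=4$, even for planar bipartite graphs of maximum degree $3$ and bounded bandwidth. The problem was known to be polynomial for $k\le3$ and PSPACE-complete for $k\ge5$, so this completes the answer to a question of Ito, Kami\'nski, and Demaine. We also prove PSPACE-completeness for maximum degree $\Delta$ whenever $4\le k\le2\Delta-3$, extending the previous range $5\le k\le\Delta$. A polynomial-time algorithm is known for $k\ge2\Delta-1$, so unless $\mathrm{P}=\mathrm{PSPACE}$ our degree bound is optimal for $k=4$ and for every odd $k\ge5$. The reductions are from Nondeterministic Constraint Logic, and every gadget can be checked by hand.
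\end{abstract}

\section{Introduction}

An \defn{edge coloring} of a graph assigns colors to its edges so that edges sharing a vertex get different colors. A standard example is a timetable: vertices are people, edges are meetings, and colors are time slots. Vizing \cite{Viz} proved in 1964 that $\Delta+1$ colors suffice for a simple graph of maximum degree $\Delta$. Now suppose that one timetable is in use and we would prefer another. Can we get there by rescheduling one meeting at a time, without ever creating a conflict? With $k$ slots, we call this problem \defn{$k$-Edge Recoloring}.

The corresponding problem for vertex colorings is well understood. Cereceda, van den Heuvel, and Johnson \cite{CHJ} gave a polynomial-time algorithm for three colors, and Bonsma and Cereceda \cite{BC} proved PSPACE-completeness for four or more. Feghali, Johnson, and Paulusma \cite{FJP} determined the role of the degree: for $k\ge4$ colors, the problem is polynomial for maximum degree at most $k-1$ and PSPACE-complete for maximum degree $k$. Applied to line graphs, these algorithms solve $k$-Edge Recoloring when $k\le3$ or $k\ge2\Delta-1$. The hardness results do not transfer in this way, because their instances need not be line graphs.

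Ito, Kami\'nski, and Demaine \cite{IKD} studied the version in which every edge has a list of permitted colors. They proved it PSPACE-complete with six colors on planar graphs of maximum degree $3$, and asked for the complexity without lists. In 2016, Osawa, Suzuki, Ito, and Zhou \cite{OSIZ} reduced the number of colors in the list version to four. They also proved that $k$-Edge Recoloring, without lists, is PSPACE-complete for every $k\ge5$ on planar graphs of maximum degree $k$. Their gadgets were verified by computer; the largest has 477{,}192 colorings. To our knowledge, the case $k=4$ has been open since.

The choice of move matters here. A \defn{Kempe change} swaps two colors along a whole two-colored component. Hoang \cite{Hoa} recently proved that reachability under Kempe changes is PSPACE-complete for vertex colorings of claw-free graphs. But McDonald, Mohar, and Scheide \cite{MMS} showed that Kempe changes connect all $4$-edge-colorings of any graph of maximum degree $3$.

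In this paper, we prove that $4$-Edge Recoloring is PSPACE-complete, already for maximum degree $3$. For $k\ge5$, we lower the degree needed for hardness from $k$ to $\lfloor k/2\rfloor+2$, though without keeping planarity. Together with the algorithms above, this gives the following classification.

\begin{theorem}\label{thm:main}
Fix $k$ and $\Delta$. On graphs of maximum degree at most $\Delta$, $k$-Edge Recoloring is
\begin{enumerate}
\item solvable in polynomial time if $k\le3$ or $k\ge2\Delta-1$ \cite{CHJ,FJP};
\item PSPACE-complete if $(k,\Delta)=(4,3)$ or $4\le k\le2\Delta-3$.
\end{enumerate}
\end{theorem}

The usual way to remove lists is to attach subgraphs whose colors can never change \cite{BC,OSIZ}. With four colors and degree $3$, this method restricts only pendant edges, which cannot pass information from one place to another. We use the fact that each vertex of degree $3$ is missing exactly one color. Like the empty square of a sliding puzzle, the missing color determines which moves are available. We arrange the edges so that, as long as its neighbors obey their intended lists, no edge ever sees an unwanted color missing at both ends. The lists then enforce one another.

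In Section~\ref{sec:latch}, we put Nondeterministic Constraint Logic (NCL) in a convenient form and state what our gadgets must do. We build gadgets for four colors in Section~\ref{sec:four}, and for more colors in Section~\ref{sec:more}. Section~\ref{sec:open} discusses the one family of cases that Theorem~\ref{thm:main} does not cover.

\section{Basics}

All graphs that we color are simple, and all colorings are proper edge colorings. A vertex \defn{misses} a color if none of its edges has that color. An edge can be recolored to $c$ exactly when both of its ends miss $c$, and every recoloring can be undone. A graph has \defn{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ positions apart.

\begin{definition}
In \defn{$k$-Edge Recoloring}, the input is a graph and two colorings $\alpha,\beta$ with colors from $\{0,\dots,k-1\}$. The question is whether some sequence of single-edge recolorings turns $\alpha$ into $\beta$.
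\end{definition}

\begin{lemma}\label{lem:in}
$k$-Edge Recoloring is in PSPACE.
\end{lemma}

\begin{proof}
A nondeterministic machine can follow a recoloring sequence while storing only the current coloring. Now apply Savitch's theorem \cite{Sav}.
\end{proof}

While building gadgets, we allow a vertex to have a \defn{palette}, a set of colors from which all of its edges must be colored. A \defn{terminal} with palette $P$ at a vertex $v$ is an edge from $v$ to a new leaf whose palette is $P$. We remove the palettes at the end using the following objects.

\begin{definition}
A \defn{plug} for a palette $P$ is a colored graph in which no two adjacent vertices miss a common color, together with a root vertex that misses exactly the colors in $P$.
\end{definition}

\begin{lemma}\label{lem:plug}
Suppose we identify each vertex that has a palette with the root of its own copy of a plug for that palette, and then forget the palettes. The recoloring sequences of the new graph are exactly those of the old graph that respect the palettes.
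\end{lemma}

\begin{proof}
As long as no plug edge has changed, every plug vertex misses a subset of the colors it missed in the plug. So no plug edge can be the first to change. The plug edges at the root therefore permanently forbid exactly the colors outside the palette.
\end{proof}

Plugging a vertex with palette $P$ increases its degree by $k-|P|$.

\begin{definition}[\cite{HD}]
A \defn{constraint graph} is a cubic graph in which every vertex is an AND vertex, with edges of weights $2,1,1$, or an OR vertex, with edges of weights $2,2,2$. An orientation is legal if every vertex has incoming weight at least $2$. In \defn{NCL}, the input is a constraint graph, a legal orientation, and a target edge. The question is whether the target can be reversed by reversing one edge at a time through legal orientations.
\end{definition}

\begin{theorem}[Hearn and Demaine \cite{HD}; van der Zanden \cite{vdZ}]\label{thm:ncl}
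NCL is PSPACE-complete, even for planar constraint graphs whose bandwidth is at most an absolute constant.
\end{theorem}

\section{Opening a Latch is PSPACE-hard}\label{sec:latch}

Our OR gadgets will remember something about their history, so we cannot predict their colors at the end of a computation. We avoid the need to do so with the latch technique of Hearn and Demaine \cite{HD}: run the computation, record its success in one place, and then undo it. We also allow an edge to point to neither end, as in the neutral orientations of \cite{OSIZ}.

\begin{definition}
A \defn{network} is a cubic multigraph, possibly with loops, whose vertices are marked AND or OR. Its half-edges are called \defn{ports}. An AND vertex has one \defn{main} port and two \defn{side} ports. The \defn{supports} of an AND vertex are the set containing its main port and the set containing both side ports. The supports of an OR vertex are the three sets containing one port.

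A \defn{state} labels every port \defn{in} or \defn{out}. It is legal if no edge has both ports in, and every vertex has a support whose ports are all in. A move changes one label and keeps the state legal.
\end{definition}

A \defn{latch} is an OR vertex $b$ with ports $p,p',r$, where $p$ and $p'$ form a loop, and initially only $p$ is in. To \defn{open} the latch is to reach a state in which $r$ is in. Until this happens, neither $p$ nor $p'$ can change: $p'$ cannot turn in while $p$ is in, and $p$ is the only port supporting $b$.

\begin{lemma}\label{lem:latch}
Given a planar network of bounded bandwidth, a legal state, and a latch, it is PSPACE-hard to decide whether the latch can be opened.
\end{lemma}

\begin{proof}
Take an instance from Theorem~\ref{thm:ncl}, with target edge $e$ directed from $u$ to $v$. View it as a network whose main ports lie on the weight-$2$ edges of the AND vertices. Label heads in and tails out. An orientation is legal exactly when this state is legal. A legal reversal can be simulated by two moves, first turning the head out and then turning the tail in.

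Subdivide $e$ by a new AND vertex $a$, with its main port facing $v$ and a side port facing $u$. Join its other side port to the port $r$ of a new latch. Initially the main port of $a$ is out and its side ports are in. The network is still planar and has bounded bandwidth. Write $e_u$ and $e_v$ for the original ports of $e$ at $u$ and $v$.

If $e$ can be reversed, simulate the reversals that precede its first reversal. Then turn $e_v$ out, the main port of $a$ in, the side port facing the latch out, and $r$ in.

Conversely, suppose that the latch can be opened. While $e_v$ is in, both side ports of $a$ are in, so $e_u$ and $r$ are out. Hence $e_v$ eventually turns out. Up to the first such time, direct $e$ toward $v$, and direct every other original edge toward the port that was most recently in. At each original vertex, every port that is in is a head, so these orientations are legal. Consecutive ones differ in at most one edge. In the last one, $v$ has a support avoiding $e_v$ whose ports are in, so $e$ can be reversed.
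\end{proof}

Both of our reductions assemble a graph from such a network in the same way. Each vertex becomes a \defn{gadget} of constant size. For each of its three ports, the gadget specifies a vertex at which a \defn{port edge} will attach, and two distinct colors for this edge, called its \defn{in color} and \defn{out color}. We do not count port edges among the gadget's own edges.

Each network edge becomes a \defn{wire}. This is a path $w_0,\dots,w_{n+1}$ of bounded length, with $n\ge1$, between the two attachment vertices. Write $e_i=w_iw_{i+1}$, so that $e_0$ and $e_n$ are the port edges. The wire comes with colors $c_0,\dots,c_{n+1}$, any three consecutive ones distinct. The out and in colors of $e_0$ are $c_0$ and $c_1$, and those of $e_n$ are $c_{n+1}$ and $c_n$.

We intend $e_i$ to use only $c_i$ and $c_{i+1}$. Under this restriction, if $e_{i-1}$ has color $c_i$, then $e_i$ has color $c_{i+1}$. So the path has just $n+2$ colorings, which we call \defn{positions}. In position $j\in\{0,\dots,n+1\}$, the edge $e_i$ has color $c_i$ for $i<j$ and color $c_{i+1}$ for $i\ge j$. Consecutive positions differ in one edge. The first port is in only in position $0$, and the second only in position $n+1$. The inner vertices of a wire may carry palettes and terminals, provided that all positions are allowed with one fixed coloring of these terminals.

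We need three properties.
\begin{enumerate}
\item[(A)] For each support $\sigma$, the gadget has a nonempty family of colorings of its edges, called \defn{$\sigma$-settings}. Each is compatible with every choice of in and out colors for the port edges in which all ports of $\sigma$ are in.
\item[(B)] If all ports of two supports $\sigma,\tau$ are in, and any remaining port is either in or out, then every $\sigma$-setting can be recolored into some $\tau$-setting without changing a port edge.
\end{enumerate}
Call a coloring \defn{standard} if every wire is in one of its positions, with its terminals in their fixed colors, and every gadget is in a $\sigma$-setting for a support $\sigma$ whose ports are in.
\begin{enumerate}
\item[(C)] In every coloring reachable from a standard coloring, the path of every wire is in one of its positions, and every gadget has a support whose ports are in.
\end{enumerate}

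\begin{lemma}\label{lem:sim}
Suppose that (A), (B), and (C) hold. In polynomial time we can compute colorings $\alpha,\beta$ of the assembled graph such that $\alpha$ can be recolored into $\beta$ if and only if the latch can be opened.
\end{lemma}

\begin{proof}
First we show how to simulate a move, going from one standard coloring to another. Suppose that the move changes the port edge $e_0$ of some wire; the other end is symmetric. To turn it in, note that both ports are out, so the wire is in a position between $1$ and $n$. Step down to position $0$. To turn it out, choose a support that is all in after the move. Switch the gadget to that support by (B), and then step from position $0$ to position $1$. In both cases (A) allows the change of $e_0$, and $e_n$ does not change.

Let $\alpha$ be a standard coloring for the initial state. Let $L$ consist of the edges of the latch gadget and of its loop wire, including terminals. The only edge outside $L$ that touches $L$ is the port edge of $r$. Start from $\alpha$ on $L$, pretend that $r$ is in, and do the following: turn $p$ out, turn $p'$ in, and switch the gadget to a $\{p'\}$-setting. Call this recoloring sequence $S$. It changes only edges of $L$. Let $\beta$ agree with its result on $L$, and with $\alpha$ elsewhere. By (A), $\beta$ is a proper coloring.

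If the latch can be opened, take a shortest sequence of moves that opens it. Only the last move occurs at the latch, and it turns a port in. So the simulation of this sequence changes no edge of $L$. Perform the simulation, then perform $S$, and then undo the simulation in reverse order. The undoing is legal because the new setting of the latch is compatible with both colors of $r$. We end at $\beta$.

Conversely, by (C), a recoloring sequence from $\alpha$ to $\beta$ gives a sequence of legal states, each differing from the previous one in at most one label. The label of $p$ changes, so the latch is opened.
\end{proof}

The assembled graph has bounded bandwidth. To see this, order the gadgets as the network vertices are ordered, and list each wire next to one of its gadgets. Adding plugs of bounded size preserves this property.

Finally, we need to know that suitable colors $c_i$ exist, whatever the gadgets prescribe at the two ends of a wire.

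\begin{lemma}\label{lem:seq}
Fix a set of $q\in\{4,5\}$ colors, and two tuples of $q-2$ distinct colors from it. For every length above an absolute constant, there is a sequence of these colors of that length which begins with the first tuple, ends with the second, and has any $q-1$ consecutive terms distinct.
\end{lemma}

\begin{proof}
Call a tuple of $q-1$ distinct colors a block. Concatenate blocks so that each one either repeats the previous block or replaces one of its entries by the unused color. Any $q-1$ consecutive terms are then a rearrangement of one of the blocks they meet, so they are distinct.

If we write the unused color in position $q$, a replacement is a transposition $(i\ q)$. These generate the symmetric group, so any block can be changed into any other within $q!$ steps. Begin with a block that starts with the first tuple. Finish with repeated copies of a block containing the second tuple, cyclically shifted so that a copy of the tuple ends at the required length.
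\end{proof}

\section{4-Edge Recoloring is PSPACE-complete}\label{sec:four}

In this section the colors are $0,1,2,3$, and only terminals have palettes.

\begin{theorem}\label{thm:four}
$4$-Edge Recoloring is PSPACE-complete, even for planar bipartite graphs of maximum degree $3$ and bounded bandwidth.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:in}, \ref{lem:plug}, \ref{lem:latch}, and~\ref{lem:sim}, it suffices to construct plugs, wires, and gadgets, and to check the properties of the resulting graph. As we go, we give each edge a \defn{list} of intended colors. The list of a terminal is its palette. The other lists are only a tool for the analysis, and we will have to prove that the edges obey them.

We start with the plug. Take two $6$-cycles $a_0\cdots a_5$ and $b_0\cdots b_5$, and add the edges $a_ib_i$ for $i\ne0$. This graph is planar and bipartite. With vertex indices modulo $6$, give $a_ia_{i+1}$ the color $i\bmod3$, give $b_ib_{i+1}$ the color $(i+1)\bmod3$, and give every edge $a_ib_i$ the color $3$. The missing colors are as follows.
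\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\\hline
a_i&1,3&2&0&1&2&0\\
b_i&2,3&0&1&2&0&1
\end{array}
\]
Adjacent vertices miss no common color, so this is a plug for $\{1,3\}$ with root $a_0$. Permuting the colors gives a plug for any palette of size $2$.

For a wire, choose $c_0,\dots,c_{n+1}$ by Lemma~\ref{lem:seq} with $q=4$. The list of $e_i$ is $\{c_i,c_{i+1}\}$. For $1\le i\le n$, let $d_i$ be the color other than $c_{i-1},c_i,c_{i+1}$. Attach a terminal with palette $\{c_i,d_i\}$ at $w_i$. Its fixed color in standard colorings is $d_i$, which is compatible with every position.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},
  t/.style={rectangle,draw,inner sep=2.5pt},font=\small]
\node[v,label=below:$u$] (u) at (0,0) {};
\node[v,label=below:$v$] (v) at (1.8,0) {};
\node[t] (vt) at (2.8,1) {};
\draw (u)--node[above]{$\{1,2\}$}(v);
\draw (u)--(-1,1) node[above]{main $\{\underline{2},3\}$};
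\draw (u)--(-1,-1) node[below]{side $\{\underline{1},0\}$};
\draw (v)--(2.8,-1) node[below]{side $\{\underline{1},3\}$};
\draw (v)--(vt);
\node at (2.8,1.4) {$\{0,2\}$};
\node[v,label=below:$o$] (o) at (5.6,0) {};
\node[v,label=below:$x$] (x) at (8,0) {};
\node[v,label=below:$y$] (y) at (10.2,0) {};
\node[t] (s) at (8,1) {};
\node[t] (tt) at (10.2,1) {};
\draw[dashed] (o)--(4.8,0.8) (o)--(4.8,-0.8);
\draw (o)--node[above]{$f$}node[below]{$\{0,1,2,3\}$}(x);
\draw (x)--node[above]{$g$}node[below]{$\{0,1,2\}$}(y);
\draw (y)--node[above]{port}node[below]{$\{\underline{2},3\}$}(12,0);
\draw (x)--node[right]{$s$}(s);
\draw (y)--node[right]{$t$}(tt);
\node at (8,1.4) {$\{1,3\}$};
\node at (10.2,1.4) {$\{0,2\}$};
\end{tikzpicture}
\caption{The AND gadget (left) and one arm of the OR gadget (right) for four colors, with their lists. Squares are the leaves of terminals. Out colors are underlined.}
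\label{fig:four}
\end{figure}

The AND gadget, on the left of Figure~\ref{fig:four}, has an edge $uv$ with list $\{1,2\}$. The main port attaches at $u$, with out color $2$ and in color $3$. One side port attaches at $u$, with out color $1$ and in color $0$. The other attaches at $v$, with out color $1$ and in color $3$. There is also a terminal at $v$ with palette $\{0,2\}$.

In both settings the terminal has color $0$. The edge $uv$ has color $2$ in the setting for the main port, and color $1$ in the setting for the side ports. Color $2$ conflicts only with the main port being out, and color $1$ conflicts only with a side port being out. This gives (A). When all three ports are in, $uv$ can switch between the two colors, which gives (B).

The OR gadget has a center $o$ and three identical \defn{arms}, one for each port. An arm has an edge $f=ox$ whose list contains all four colors, and an edge $g=xy$ with list $\{0,1,2\}$. It has a terminal $s$ at $x$ with palette $\{1,3\}$, and a terminal $t$ at $y$ with palette $\{0,2\}$. The port attaches at $y$, with out color $2$ and in color $3$.

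For $a\in\{0,2\}$ and $\ell\in\{1,3\}$, consider this sequence of colorings of $(f,s,g,t)$:
\begin{equation}\label{eq:arm}
\begin{split}
(a,3,1,0)&\to(a,3,1,a)\to(a,3,2-a,a)\\
&\to(a,4-\ell,2-a,a)\to(\ell,4-\ell,2-a,a).
\end{split}
\end{equation}
Each step changes at most one edge. If the port is in, every coloring in the sequence is proper at $x$ and $y$. We call the arm \defn{free} in the first coloring and \defn{locked} in the last, and in both cases call $a$ its \defn{key}. A free arm is compatible with both colors of its port. A setting for a port has that port's arm locked, and the other two arms free with different keys. The colors at $o$ are then $0$, $2$, and $\ell$, so (A) holds.

To prove (B), suppose that arm $1$ is locked and the ports of arms $1$ and $2$ are in. Lock arm $2$ by \eqref{eq:arm}, using the value of $\ell$ that arm $1$ does not use. Now arm $3$ is the only arm using a key color at $o$, so it can change its key by recoloring $f$. Make its key different from that of arm $1$. Then free arm $1$ by running \eqref{eq:arm} backward. The result is a setting for the port of arm $2$.

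It remains to prove (C). Call a coloring \defn{valid} if every edge has a color from its list. Standard colorings are valid.

\begin{lemma}\label{lem:valid}
Recoloring one edge of a valid coloring, respecting the palettes, gives a valid coloring.
\end{lemma}

\begin{proof}
There is nothing to prove for terminals or for the edges $f$. For every other edge, we show that each color outside its list appears on an adjacent edge.

Suppose that $e_i$ has color $c_i$, where $1\le i\le n$. Then $e_{i-1}$ has color $c_{i-1}$, and the terminal at $w_i$ has color $d_i$. These are the two colors outside the list of $e_i$. Symmetrically, if $e_{i-1}$ has color $c_i$, then the other edges at $w_i$ have colors $c_{i+1}$ and $d_i$. This covers every wire edge except a port edge with its out color, which we check in the gadgets.

In the AND gadget, suppose that $uv$ has color $1$. Then the side ports have colors $0$ and $3$, which are the colors outside the list of $uv$. Only the main port can be out, and it is adjacent to colors $0$ and $1$, as required. Now suppose that $uv$ has color $2$. Then the main port has color $3$ and the terminal has color $0$, again the colors outside the list of $uv$. The side port at $u$ is adjacent to colors $2$ and $3$, and the side port at $v$ is adjacent to colors $2$ and $0$, as required.

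In an arm of the OR gadget, suppose that the port has its out color $2$. Then $t$ has color $0$, so $g$ has color $1$. These are the colors outside the list of the port. Finally, we check that $g$ is always adjacent to color $3$. If $g$ has color $1$, then $s$ has color $3$. Otherwise $g$ and $t$ use up the colors $0$ and $2$, so the port has color $3$.
\end{proof}

Thus every reachable coloring is valid, and in particular every wire is in one of its positions. If the main port of an AND gadget is out, then $uv$ has color $1$, so both side ports are in. If a port of an OR gadget is out, then its arm has $g$ colored $1$ and $s$ colored $3$, so $f$ has color $0$ or $2$. This cannot happen for all three edges at $o$. Hence (C) holds.

After plugging, every vertex has degree at most $3$. Each gadget is a tree, and by reflection its three ports can be drawn in either cyclic order. Terminals and their plugs hang from single vertices. So the graph is planar. To make it bipartite, fix a bipartition of each gadget, and choose the parity of each wire's length to agree with the sides of its two ends. Lemma~\ref{lem:seq} permits either parity.
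\end{proof}

The line graph of a planar graph of maximum degree $3$ is planar and has maximum degree at most $4$. So we also strengthen the four-color hardness result of \cite{BC} in a new direction.

\begin{corollary}
Recoloring vertices with four colors is PSPACE-complete even for planar graphs of maximum degree $4$ and bounded bandwidth that are line graphs of bipartite graphs.
\end{corollary}

\section{$k$-Edge Recoloring is PSPACE-complete for $5\le k\le2\Delta-3$}\label{sec:more}

Throughout this section, fix $k\ge5$, and put $m=\lfloor k/2\rfloor+1$ and $\Delta=m+1$. Then $m\ge3$ and $k\le2m-1$. This $\Delta$ is the smallest integer with $k\le2\Delta-3$. Together with Theorem~\ref{thm:four}, the next theorem therefore proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:more}
For every fixed $k\ge5$, $k$-Edge Recoloring is PSPACE-complete on graphs of maximum degree at most $\lfloor k/2\rfloor+2$ and bounded bandwidth.
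\end{theorem}

\begin{proof}
We again apply Lemmas~\ref{lem:in}, \ref{lem:plug}, \ref{lem:latch}, and~\ref{lem:sim}. The plugs in \cite{OSIZ} are built from stars of degree $k$, so we first need plugs of smaller degree.

\begin{lemma}\label{lem:bigplug}
Every palette $P$ with $k-\Delta\le|P|\le\Delta-1$ has a plug of maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Let $r=k-\Delta$, so that $r\le|P|$ and $r+|P|\le k-1$. We build a bipartite graph whose vertices are labeled by sets of colors. On each side, put one \defn{special} vertex for every set of size $|P|$, and $2^k$ \defn{ordinary} vertices for every set of size $r$.

For a color $c$, define an auxiliary graph on the vertices whose labels avoid $c$. Join two of them if they lie on opposite sides, their labels are disjoint, and at least one is ordinary. The inequalities above show that every vertex of this graph has an ordinary neighbor.

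Let each special vertex of the auxiliary graph spread weight $1$ evenly over its edges. By symmetry, all its ordinary vertices receive the same total weight. This total is at most $1$, because they outnumber the special vertices. The ordinary vertices induce a regular graph of positive degree, so a uniform weight on the edges between them brings each total to exactly $1$. This is a fractional perfect matching of a bipartite graph, so by Hall's theorem there is a perfect matching. Give its edges the color $c$.

In the union of these $k$ matchings, every vertex misses exactly the colors in its label. So all degrees are at most $k-r=\Delta$, and adjacent vertices miss no common color. To remove parallel edges, replace each vertex $v$ by the copies $(v,z)$ for $z\in\{0,1\}^k$. For each edge $vw$ of color $c$, join $(v,z)$ to $(w,z')$ in color $c$ whenever $z$ and $z'$ differ exactly in coordinate $c$. The resulting graph is simple, and every copy misses the same colors as its original. Any vertex labeled $P$ can serve as the root.
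\end{proof}

Call $0,1,2,3,4$ the \defn{base} colors. Divide the other colors into a set $B$ of size $m-3$ and a set $A$ of size $k-m-2$. Either set may be empty.

Each port will have a \defn{type}: a triple of distinct base colors consisting of a spare color, its out color, and its in color, in that order. For a wire, take $n$ odd. Use Lemma~\ref{lem:seq} with $q=5$ to choose base colors $c_{-1},\dots,c_{n+2}$, any four consecutive ones distinct, so that $(c_{-1},c_0,c_1)$ and $(c_{n+2},c_{n+1},c_n)$ are the types of the two ports. For $0\le i\le n+1$, give $w_i$ the palette
\[
\{c_{i-1},c_i,c_{i+1}\}\cup B\quad\text{if $i$ is even},\qquad
\{c_{i-1},c_i,c_{i+1}\}\cup A\quad\text{if $i$ is odd}.
\]
The palettes of $w_i$ and $w_{i+1}$ intersect in exactly $\{c_i,c_{i+1}\}$. So the colorings of the wire are exactly its positions. The palette of an attachment vertex consists of $B$ and the three colors in the port's type. Each attachment vertex will have just one gadget edge.

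For the AND gadget, put $P=B\cup\{3,4\}$, a set of size $m-1$. The gadget has a center with $m-2$ terminals of palette $P$. The center is joined by edges $h_1,h_2,h_3$ to three attachment vertices, whose ports have the respective types
\[
(4,1,3),\qquad(0,2,3),\qquad(4,0,3).
\]
The first port is the main port. If it is out, then $h_1$ has a color in $P$. Together with the terminals, this uses up $P$ at the center. So $h_3$ has color $0$, and then $h_2$ has color $2$. These are the out colors of the corresponding side ports, so both side ports are in. This proves (C) for the AND gadget.

In both settings, the terminals have the colors in $B\cup\{3\}$, in a fixed order. The colors of $(h_1,h_2,h_3)$ are $(1,0,4)$ in the setting for the main port, and $(4,2,0)$ in the setting for the side ports. An edge $h_i$ has its port's out color if that port is in the support, and its spare color otherwise. This gives (A). When all ports are in, the sequence
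\[
(1,0,4)\to(1,2,4)\to(1,2,0)\to(4,2,0)
\]
and its reverse give (B).

For the OR gadget, put $Q=B\cup\{0,1\}$, also of size $m-1$. The gadget has a center $o$ with $m-3$ terminals of palette $Q$. It has one arm for each $\ell\in\{2,3,4\}$. Choose $\ell'\in\{2,3,4\}\setminus\{\ell\}$. The arm is a path with edges $f=ox$, $g=xy$, and $h=yw$, where
\begin{itemize}
\item $x$ has palette $Q\cup\{\ell\}$;
\item $y$ has $m-2$ terminals of palette $Q$; and
\item $w$ is the attachment vertex of a port of type $(0,\ell',1)$, and so has palette $Q\cup\{\ell'\}$.
\end{itemize}
If the port is out, then $h$ has a color in $Q$, which uses up $Q$ at $y$. So $g$ has color $\ell$, and $f$ has a color in $Q$. The terminals at $o$ leave room for only two such edges $f$. Hence some port is in, which completes the proof of (C).

In the settings, the terminals at $o$ have the colors in $B$, as do all but one of the terminals at each $y$. We never recolor these. Call the remaining terminal of the arm $t$. For a key $a\in\{0,1\}$, consider this sequence of colorings of $(f,g,t,h)$:
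\[
(a,\ell,1,0)\to(a,\ell,1,\ell')\to(a,\ell,a,\ell')
\to(a,1-a,a,\ell')\to(\ell,1-a,a,\ell').
\]
Each step changes at most one edge. If the port is in, every coloring is proper at $x$, $y$, and $w$ and respects the palettes. Call the arm free in the first coloring and locked in the last. As before, a setting has one arm locked, and the other two free with different keys. A free arm has the spare color on $h$, so (A) holds.

For (B), first lock the new arm. Its color $\ell$ is available at $o$, because the arms have different values of $\ell$. The one remaining free arm can now change its key by recoloring $f$. Make this key different from that of the previously locked arm, and then free that arm.

Finally, we check the degrees. A vertex without a palette has degree at most $m+1$. The other vertices are of three kinds.
\[
\begin{array}{l|c|c}
\text{vertex}&\text{palette size}&\text{degree after plugging}\\\hline
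\text{leaf of a terminal}&m-1&k-m+2\\
w_i\text{ with $i$ even, or }x&m&k-m+2\\
w_i\text{ with $i$ odd}&k-m+1&m+1
\end{array}
\]
Since $k\le2m-1$, all these degrees are at most $m+1=\Delta$. All palette sizes lie between $k-m-1=k-\Delta$ and $m=\Delta-1$, so Lemma~\ref{lem:bigplug} supplies the plugs. Their size depends only on $k$.
\end{proof}

\section{Open Problems}\label{sec:open}

The complexity of $k$-Edge Recoloring is now known for every $k$. When the maximum degree is also fixed, Theorem~\ref{thm:main} leaves exactly the cases $k=2\Delta-2$ with $\Delta\ge4$, starting with six colors and degree $4$. Are these PSPACE-complete, or is degree $3$ an exception?

The construction of Section~\ref{sec:more} cannot reach them. Suppose that $k=2\Delta-2$, and that the root of a plug has a neighbor. That neighbor misses at least $\Delta-2$ colors, and the edge between them uses another color. So the palette has size at most $\Delta-1$, and the root has room for at most one further edge. In other words, plugs can only make terminals. Section~\ref{sec:four} gets by with terminals because their palettes have two colors, so that a single neighbor can force a terminal's color. For larger $\Delta$, a terminal has at least three colors to choose from, and we do not know an analogue of Lemma~\ref{lem:valid}.

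It would also be interesting to find, for each $k\ge5$, the smallest degree at which the problem is hard on planar graphs. The reduction of \cite{OSIZ} shows that degree $k$ suffices, and the plugs of Lemma~\ref{lem:bigplug} need not be planar.

\begin{thebibliography}{OSIZ18}

\bibitem[BC09]{BC}
P. Bonsma and L. Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
\textit{Theoretical Computer Science}, 410(50):5215--5226, 2009.

\bibitem[CHJ11]{CHJ}
L. Cereceda, J. van den Heuvel, and M. Johnson.
Finding paths between 3-colorings.
\textit{Journal of Graph Theory}, 67(1):69--82, 2011.

\bibitem[FJP16]{FJP}
C. Feghali, M. Johnson, and D. Paulusma.
A reconfigurations analogue of Brooks' theorem and its consequences.
\textit{Journal of Graph Theory}, 83(4):340--358, 2016. arXiv:1501.05800.

\bibitem[HD05]{HD}
R. A. Hearn and E. D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
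\textit{Theoretical Computer Science}, 343(1--2):72--96, 2005.

\bibitem[Hoa26]{Hoa}
D. A. Hoang.
Kempe reachability with $k\ge3$ colors is PSPACE-complete on claw-free graphs.
arXiv:2610.31263, 2026.

\bibitem[IKD12]{IKD}
T. Ito, M. Kami\'nski, and E. D. Demaine.
Reconfiguration of list edge-colorings in a graph.
\textit{Discrete Applied Mathematics}, 160(15):2199--2207, 2012.

\bibitem[MMS12]{MMS}
J. McDonald, B. Mohar, and D. Scheide.
Kempe equivalence of edge-colorings in subcubic and subquartic graphs.
\textit{Journal of Graph Theory}, 70(2):226--239, 2012.

\bibitem[OSIZ18]{OSIZ}
H. Osawa, A. Suzuki, T. Ito, and X. Zhou.
The complexity of (list) edge-coloring reconfiguration problem.
\textit{IEICE Transactions on Fundamentals}, E101-A(1):232--238, 2018. arXiv:1609.00109.

\bibitem[Sav70]{Sav}
W. J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
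\textit{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[vdZ15]{vdZ}
T. C. van der Zanden.
Parameterized complexity of graph constraint logic.
In \textit{Proceedings of IPEC 2015}, LIPIcs 43, pages 282--293, 2015. arXiv:1509.02683.

\bibitem[Viz64]{Viz}
V. G. Vizing.
On an estimate of the chromatic class of a $p$-graph.
\textit{Diskretny\u{\i} Analiz}, 3:25--30, 1964.

\end{thebibliography}
\end{document}
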